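\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[letterpaper,margin=1.25in]{geometry}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tors}{\mathrm{tors}}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Simple Jacobians with 96 rational torsion points]{A Two-Dimensional Family of Simple Genus Two Jacobians with 96 Rational Torsion Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
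We construct a two-dimensional family of genus-two Jacobians over $\Q$ with rational torsion subgroup exactly $[2,2,2,12]$ and geometric endomorphism ring $\Z$. Its members correspond to a Zariski dense set of rational points on the K3 surface $a^2=b^2+u^2=c^2+v^2$, $d^2=a^2+b^2+c^2$. We also prove that the moduli threefold for this group is of general type. The Bombieri--Lang conjecture therefore implies that dimension two is best possible.
\end{abstract}

\maketitle

Let $J=\Jac(X)$ be the Jacobian of a curve of genus two over $\Q$. There is no analogue for $J(\Q)_\tors$ of Mazur's classification \cite{Mazur1977}, and what is known comes mostly from constructions. For a finite abelian group $G$, let $A_2(G)$ be the coarse moduli space of genus-two curves with an embedding $G\hookrightarrow J$. One asks first whether this threefold has a rational point, and then how large the Zariski closure of its rational points is. Throughout, $[n_1,\dots,n_r]$ stands for the group $\prod_i\Z/n_i\Z$.

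Among Jacobians isogenous to a product of elliptic curves, Howe, Lepr\'evost, and Poonen reached order $128$ \cite{HLP2000}. For geometrically simple Jacobians, Elkies found a two-parameter family with the group $[2,2,2,10]$ of order $80$ \cite{Elkies2024}. The current record is the group $[2,2,2,12]$ of order $96$, due to Balakrishnan, Najman, Shnidman, and Sutherland \cite{BNSS}. They give three geometrically simple Jacobians with exactly this torsion subgroup \cite[Theorem 3.2]{BNSS}. Using work of Choudhry \cite{Choudhry}, they also give a one-parameter family whose torsion contains it \cite[Theorem 3.3]{BNSS}. All of these come from a surface $\mathcal S$ of general type, so their construction is not expected to yield more than finitely many curves and isolated points in moduli.

We show that this group occurs in a two-dimensional family.

\begin{mainthm}\label{thm:A}
There is a set of genus-two curves $X/\Q$, whose Zariski closure in the moduli space $M_2$ has dimension two, such that for each of them:
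\begin{enumerate}
\item $J(\Q)_\tors\simeq[2,2,2,12]$;
\item $\End(J_{\Qbar})=\Z$, and in particular $J$ is geometrically simple;
\item no non-zero point of $J(\Q)_\tors$ has the form $[R-\iota(R)]$, where $R\in X(\Qbar)$ and $\iota$ is the hyperelliptic involution.
\end{enumerate}
\end{mainthm}

Parts (2) and (3) say that these curves lie outside the special loci of \cite[\S5]{BNSS}, which contain all the earlier examples with this group. This answers Question 13 of \cite[\S7]{BNSS} for $[2,2,2,12]$, and the theorem as a whole gives the lower bound two for Question 8. One would next hope for rational points that are dense in the whole threefold. Our second result shows that this should not happen.

\begin{mainthm}\label{thm:B}
Every geometric component of $A_2([2,2,2,12])$ is of general type. Consequently, if the Bombieri--Lang conjecture holds, then the Zariski closure of $A_2([2,2,2,12])(\Q)$ has dimension exactly two.
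\end{mainthm}

Here the conjecture is the statement that rational points are never Zariski dense on a positive-dimensional variety of general type over a number field. It is used only for the upper bound on the dimension. Siegel threefolds are known to be of general type with finitely many exceptions \cite{Borisov}, and for full level $n\geq4$ (see \cite{Hulek}), but neither statement decides this case. We have not found a geometrically simple Jacobian with more than $96$ rational torsion points.

Our construction takes its point of order $3$ from the same family of curves as \cite{BNSS}, and uses the same criterion for a point of order $4$. The new idea is to impose the two conditions on different curves, whose Jacobians are related by a Richelot isogeny.

Section \ref{sec:prelim} collects the background. Section \ref{sec:family} constructs the family and proves the density of its rational points, and Section \ref{sec:exact} completes the proof of Theorem \ref{thm:A}. Theorem \ref{thm:B} is proved in Section \ref{sec:threefold}, and Section \ref{sec:questions} lists some remaining questions. The finite computations that we need are displayed and can be checked by hand.

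\section{Preliminaries on isogenies and reduction}\label{sec:prelim}

In this section $k$ is a field of characteristic zero and $K$ is a canonical divisor on a genus-two curve. Every non-zero point of the Jacobian is $[D-K]$ for a unique effective divisor $D$ of degree two. The points of order $2$ correspond to pairs of Weierstrass points, and two of them have Weil pairing $-1$ exactly when the pairs share one point.

\subsection{Points of order 4}
The following is \cite[Lemmas 2.2 and 2.3(b)]{BNSS}; see also \cite{Zarhin}.

\begin{lemma}\label{lem:four}
Let $X\colon y^2=x\prod_{i=1}^4(x+A_i)$, with distinct $A_i\in k^\times$. The class $[(0,0)-\infty]$ lies in $2J(k)$ if and only if every $A_i$ is a square. In that case $[2,2,2,4]\hookrightarrow J(k)$.
\end{lemma}

\subsection{Richelot isogenies}
We use Richelot's construction in the following form; see \cite[Chapter 9]{CF} and \cite[\S4]{BD}.

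\begin{lemma}\label{lem:richelot}
Let $G_i=g_{i0}+g_{i1}x+g_{i2}x^2\in k[x]$ for $i=1,2,3$. Suppose that $G_1G_2G_3$ is squarefree of degree $5$ or $6$, and that $\Delta=\det(g_{ij})\neq0$. Put $H_1=G_2'G_3-G_2G_3'$, and define $H_2,H_3$ by cyclic permutation. Then
\[
y^2=G_1(x)G_2(x)G_3(x)\qquad\text{and}\qquad \Delta w^2=H_1(z)H_2(z)H_3(z)
\]
are curves of genus two whose Jacobians are $(2,2)$-isogenous over $k$.
\end{lemma}

The quadratic twist matters for us. It is confirmed by the identity $\sum_iG_i(x)H_i(z)=-\Delta(x-z)^2$, which shows that the equations
\[
G_1(x)H_1(z)+G_2(x)H_2(z)=0,\qquad yw=G_1(x)H_1(z)(x-z)
\]
of the Richelot correspondence are compatible with these two models.

\subsection{Reduction with one node}\label{subsec:node}
Let $C\colon y^2=f(x)$ with $f\in\Z[x]$ of degree five. Suppose that, modulo an odd prime $p$, the polynomial $f$ has one double root and three simple roots. Then $\Jac(C)$ has semistable reduction of toric rank one. Fix a place of $\Qbar$ above $p$. The Tate module of the torus is a rank-one direct summand $\Lambda_p\subset T_2\Jac(C)$, and its formation is compatible with homomorphisms and finite base change \cite[\S\S2--3]{SGA7}.

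The image of $\Lambda_p$ in $\Jac(C)[2]$ is generated by the difference of the two Weierstrass points that collide modulo $p$. Indeed, by Grothendieck's orthogonality theorem, this image pairs trivially with the $2$-torsion of the identity component of the reduction. That group contains all differences of the other four Weierstrass points, and only one non-zero class is orthogonal to all of these.

\subsection{Split Jacobians}\label{subsec:split}
Suppose that a genus-two Jacobian over $\Qbar$ contains an elliptic curve $E_1$, and let $E_2$ be its orthogonal complement for the principal polarization. Then
\[
E_1\cap E_2=E_1[n]=E_2[n]
\]
for some $n\geq2$, namely the degree of the associated map from the curve to $E_1$; see \cite[\S1]{FK}.

\section{A K3 surface of Jacobians with $[2,2,2,12]$-torsion}\label{sec:family}

Let $\K\subset\P^5$ be the surface
\begin{equation}\label{eq:K}
a^2=b^2+u^2,\qquad a^2=c^2+v^2,\qquad d^2=a^2+b^2+c^2.
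\end{equation}
For $P=[a:b:c:d:u:v]\in\K$, put
\[
g=x(x-u^2)(x-v^2),\qquad q=d^2x^2-(3a^4-u^2v^2)x+a^6,\qquad \Delta=a^6-d^2u^2v^2.
\]
Since $d^2=3a^2-u^2-v^2$, we have
\begin{equation}\label{eq:cube}
g-q=(x-a^2)^3,\qquad\text{and hence}\qquad q(0)=a^6,\quad q(u^2)=b^6,\quad q(v^2)=c^6.
\end{equation}
Let $\K^\circ$ be the open set where $\Delta\neq0$ and $gq$ is squarefree of degree five. On $\K^\circ$, all six coordinates are non-zero and $u^2\neq v^2$. We attach to $P\in\K^\circ(\Q)$ the two curves
\begin{align*}
C_P&\colon\quad y^2=g(x)q(x),\\
X_P&\colon\quad y^2=x(x+\alpha_+^2)(x+\alpha_-^2)(x+\beta_+^2)(x+\beta_-^2),
\end{align*}
where
\[
\alpha_\pm=(u+v)(a^3\pm duv),\qquad \beta_\pm=b^3v\pm c^3u.
\]
Rescaling the coordinates of $P$ does not change either curve up to $\Q$-isomorphism.

\begin{theorem}\label{thm:torsion}
Let $P\in\K^\circ(\Q)$. Then $X_P$ has genus two, its Jacobian is isogenous over $\Q$ to $\Jac(C_P)$, and $\Jac(X_P)(\Q)$ contains $[2,2,2,12]$.
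\end{theorem}

\begin{proof}
Put $h=(g+q)/2$. By \eqref{eq:cube}, on $C_P$ we have
\[
(h-y)(h+y)=\tfrac14(x-a^2)^6,\qquad h(a^2)=(abc)^2\neq0.
\]
Thus $y-h$ has divisor $6R-6\infty$, where $R=(a^2,(abc)^2)$. As $R$ is not a Weierstrass point, $[2R-2\infty]$ is a rational point of order $3$ on $\Jac(C_P)$.

Apply Lemma \ref{lem:richelot} with $G_1=x$, $G_2=(x-u^2)(x-v^2)$, and $G_3=q$. The determinant is $\Delta$, and
\[
H_1=\frac{b^6(z-v^2)^2-c^6(z-u^2)^2}{u^2-v^2},\qquad H_2=d^2z^2-a^6,\qquad H_3=u^2v^2-z^2.
\]
For the first formula, write $H_1=-G_2^2\,(q/G_2)'$ and expand $q/G_2$ in partial fractions using \eqref{eq:cube}. Next put
\[
\kappa=\alpha_+\alpha_-=(u+v)^2\Delta,\qquad
\mu=\beta_+\beta_-=v^2q(u^2)-u^2q(v^2)=(v^2-u^2)\Delta,
\]
and make the invertible substitution $z=uv(\kappa-x)/(\kappa+x)$. Then
\[
(\kappa+x)(z-v^2)=-v(u+v)(x+\mu),\qquad (\kappa+x)(z-u^2)=-u(u+v)(x-\mu),
\]
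and we obtain
\begin{align*}
(\kappa+x)^2H_1&=-\kappa\,(x+\beta_+^2)(x+\beta_-^2),\\
(\kappa+x)^2H_2&=-\Delta\,(x+\alpha_+^2)(x+\alpha_-^2),\\
(\kappa+x)^2H_3&=4u^2v^2\kappa\,x.
\end{align*}
Hence $(\kappa+x)^6H_1H_2H_3/\Delta$ is $(2uv\kappa)^2$ times the quintic defining $X_P$. So $X_P$ is isomorphic over $\Q$ to the second curve of Lemma \ref{lem:richelot}.

The isogeny has degree $4$, so it carries $[2R-2\infty]$ to a rational point of order $3$ on $\Jac(X_P)$. Lemma \ref{lem:four} supplies the subgroup $[2,2,2,4]$.
\end{proof}

Our base point is
\begin{equation}\label{eq:P0}
P_0=[120445:111180:103284:193741:46325:61963].
\end{equation}
To check that it lies on $\K$, note that $(a,b,u)=17\cdot545\cdot(13,12,5)$, that $v=473\cdot131$, and that
\[
a+c=473^2,\qquad a-c=131^2,\qquad d+c=545^2,\qquad d-c=17^2(13^2+12^2).
\]
Modulo $31$ we have $\Delta=8$ and $gq=19x(x+3)(x-5)(x^2-2x+5)$, which is squarefree. Thus $P_0\in\K^\circ(\Q)$. After removing a common factor from $\alpha_\pm,\beta_\pm$, the curve $X_{P_0}$ becomes $y^2=x\prod_t(x+t^2)$, with $t$ running over
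\[
639259721688,\quad 2417061600508,\quad 2552090995317,\quad 4673959034112.
\]

\subsection{Geometry of $\K$}
The map $[A:B:C]=[a^2:b^2:c^2]$ makes $\K$ a $(\Z/2\Z)^5$-cover of $\P^2$. It is obtained by taking square roots of the ratios of the six linear forms
\[
A,\quad B,\quad C,\quad A-B,\quad A-C,\quad A+B+C.
\]
The six lines are distinct, so $\K$ is geometrically irreducible. They meet only in pairs, apart from two triple points. Above these lie the only singularities of $\K$, which are eight ordinary double points. As a nodal intersection of three quadrics in $\P^5$, the surface $\K$ has a K3 surface as its minimal resolution.

\begin{lemma}\label{lem:finite}
The map $\K^\circ\to M_2$ sending $P$ to $X_P$ has finite fibers.
\end{lemma}

\begin{proof}
The Richelot computation above is valid over $\Qbar$, so $X_P$ determines $C_P$ up to finitely many possibilities. Fix $C_P$, and fix which of its Weierstrass points lie above $\infty,0,u^2,v^2$. With the normalization $u=1$, this determines $g$, and it determines $q$ up to a scalar. By \eqref{eq:cube}, the number $a^2$ is one of the finitely many critical points of $g/q$. Finally, $a^2,u^2,v^2$ determine the squares of the other coordinates.
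\end{proof}

\subsection{Density of $\K^\circ(\Q)$}
We move between two genus-one fibrations, a familiar method on K3 surfaces; see for example \cite{LMvL}. For $P\in\K^\circ(\Q)$, let $F_P\subset\K$ be the curve obtained by fixing $b/a$ and $u/a$ at their values at $P$. Define $F'_P$ in the same way by fixing $c/a$ and $v/a$.

\begin{lemma}\label{lem:rank}
For every $P\in\K^\circ(\Q)$, the curves $F_P$ and $F'_P$, with origin $P$, are elliptic curves of positive rank over $\Q$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $F_P$. Let $\rho$ be the value of $(a^2+b^2)/a^2$ at $P$. Then $F_P$ is the smooth genus-one curve
\[
c^2+v^2=a^2,\qquad d^2-c^2=\rho a^2
\]
in $\P^3$. The formula $(x,y)=(-c^2/a^2,\,cdv/a^3)$ defines a non-constant map from $F_P$ to
\[
E\colon y^2=x(x+1)(x-\rho).
\]
So $F_P$ is isogenous to $E$ over $\Q$, and it is enough to show that the image of $P$ has infinite order.

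Neither $\rho$ nor $1+\rho$ is a square. If $\rho$ were a square, then at $P$ the number $a^4-b^4=\rho a^2u^2$ would be a non-zero square with $b\neq0$, contrary to Fermat's theorem on $a^4-b^4$. For $1+\rho$, scale $(a,b,u)$ to a primitive Pythagorean triple. Then $a$ is odd, so $2a^2+b^2$ is $2$ or $3$ modulo $4$.

Consider the descent homomorphism $\delta\colon E(\Q)\to(\Q^\times/\Q^{\times2})^2$ given by $(x,x+1)$. Its values at the points of order two are
\[
\delta(0,0)=(-\rho,1),\qquad \delta(-1,0)=(-1,1+\rho),\qquad \delta(\rho,0)=(\rho,1+\rho).
\]
None is trivial, so $E(\Q)$ has no point of order $4$, and $\delta(E(\Q)_\tors)=\delta(E[2])$. The image of $P$ has $\delta=(-1,1)$, which is not in this group.
\end{proof}

Let $\Omega$ be the set of points of $\K(\Q)$ that have the same image as $P_0$ in $\P^5(\F_p)$ for each $p\in\{31,37,43,47\}$. The computation modulo $31$ above shows that $\Omega\subset\K^\circ(\Q)$.

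\begin{theorem}\label{thm:dense}
The set $\Omega$ is Zariski dense in $\K$.
\end{theorem}

\begin{proof}
Let $P\in\Omega$, and let $F$ be $F_P$ or $F'_P$, with origin $P$. The points of $F(\Q_p)$ congruent to $P$ form a neighborhood of the identity in a profinite group, so they contain a subgroup of finite index. Hence $\Omega$ contains a finite-index subgroup of $F(\Q)$. By Lemma \ref{lem:rank}, the set $\Omega\cap F$ is infinite, and so the closure of $\Omega$ contains $F$.

The closure therefore contains $F'_Q$ for every $Q$ in the infinite set $\Omega\cap F_{P_0}$. Since $c/a$ is non-constant on $F_{P_0}$, infinitely many of these curves are distinct. As $\K$ is an irreducible surface, the closure is all of $\K$.
\end{proof}

\section{Exact torsion and endomorphisms}\label{sec:exact}

Throughout this section $P\in\Omega$ and $J=\Jac(X_P)$. Table \ref{tab:red} lists the reductions that we use. They are computed from $P_0$, and they hold up to isomorphism for every $P\in\Omega$.

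\begin{table}[ht]
\caption{Reductions for $P\in\Omega$.}\label{tab:red}
\begin{tabular}{cll}
\toprule
$p$ & $(a,b,c,d,u,v)\bmod p$ & Reduction\\
\midrule
$31$ & $(10,14,-8,-9,11,-6)$ & $X_P\colon y^2=x(x+8)(x+9)(x+14)(x+18)$\\
$37$ & $(10,-5,17,9,1,-12)$ & $X_P\colon y^2=x(x+3)(x+7)(x+12)(x+33)$\\
$43$ & $(2,-18,-2,-17,14,0)$ & $C_P\colon y^2=-12x^2(x-24)(x-7)(x+11)$\\
$47$ & $(-16,-22,-22,7,-17,17)$ & $C_P\colon y^2=2x(x-7)^2(x-2)(x-24)$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{The torsion subgroup}
At a prime $p$ of good reduction, write the characteristic polynomial of Frobenius as $(T^2-s_1T+p)(T^2-s_2T+p)$. The $s_i$ are real with $|s_i|\leq2\sqrt p$, and
\[
\#X_P(\F_p)=p+1-s_1-s_2,\qquad \#J(\F_p)=(p+1-s_1)(p+1-s_2).
\]

\begin{proposition}\label{prop:exact}
We have $\{s_1,s_2\}=\{8,-4\}$ for $p=31$ and $\{s_1,s_2\}=\{6,-10\}$ for $p=37$. Moreover, $J(\Q)_\tors\simeq[2,2,2,12]$.
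\end{proposition}

\begin{proof}
Rational torsion injects into $J(\F_p)$ at an odd prime of good reduction. By Theorem \ref{thm:torsion}, both $\#J(\F_{31})$ and $\#J(\F_{37})$ are therefore divisible by $96$.

The quintic in the first row of Table \ref{tab:red} is a non-zero square exactly at
\[
x=5,7,11,12,14,15,18,19,20,24,25.
\]
Including the six Weierstrass points, we get $\#X_P(\F_{31})=28$. Thus $s_i=2\pm\sqrt D$ with $0\leq D\leq(2\sqrt{31}-2)^2<84$, and $\#J(\F_{31})=900-D$. Divisibility by $96$ forces $D=36$.

The quintic in the second row is a non-zero square exactly at
\[
x=1,2,3,6,7,10,12,13,14,16,18,19,21,26,27,29,31,33,
\]
so $\#X_P(\F_{37})=42$. Thus $s_i=-2\pm\sqrt D$ with $0\leq D\leq(2\sqrt{37}-2)^2<104$, and $\#J(\F_{37})=1600-D$. This forces $D=64$.

It follows that $\#J(\Q)_\tors$ divides $\gcd(864,1536)=96$.
\end{proof}

\subsection{The endomorphism ring}
Both Frobenius polynomials are reducible, so the usual test for simplicity does not apply. We combine them with the two nodal reductions instead.

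\begin{proposition}\label{prop:end}
We have $\End(J_{\Qbar})=\Z$.
\end{proposition}

\begin{proof}
It suffices to treat the isogenous surface $J'=\Jac(C_P)$, which has toric rank one at $43$ and $47$. If $J'_{\Qbar}$ is simple, its endomorphism algebra is a division algebra. The action on the character group of the torus at $43$ gives a ring homomorphism from this algebra to $\Q$, so the algebra is $\Q$, as required.

Suppose that $J'_{\Qbar}$ is not simple, and take $E_1,E_2,n$ as in Section \ref{subsec:split}. At a place above $43$, exactly one of the $E_i$ has potentially multiplicative reduction. Hence they are not isogenous. They are therefore the only elliptic subgroups of $J'_{\Qbar}$, and Galois permutes them.

We first show that $n$ is even. Let $p\in\{31,37\}$, and let $\ell\neq p$ be a prime. A Frobenius element at $p$ cannot exchange $E_1$ and $E_2$, because its trace $s_1+s_2$ is non-zero. So it acts on each $T_\ell E_i$, with determinant $p$ by the Weil pairing. Its traces on these modules must then be $s_1$ and $s_2$. If $\ell\mid n$, then $E_1[\ell]=E_2[\ell]$, and so $\ell\mid s_1-s_2$. By Proposition \ref{prop:exact}, a prime factor of $n$ thus divides both $31\cdot12$ and $37\cdot16$. Since $n\geq2$, it is even.

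Consequently $L=E_1[2]=E_2[2]$ is isotropic for the Weil pairing on $J'[2]$, because $T_2E_1$ and $T_2E_2$ are orthogonal. For $p=43$ and $p=47$, the module $\Lambda_p$ of Section \ref{subsec:node} lies in
\[
(T_2E_i\otimes\Q_2)\cap T_2J'=T_2E_i,
\]
where $E_i$ is the factor with potentially multiplicative reduction at the chosen place. So its image in $J'[2]$ lies in $L$.

The branch points that collide are $\{0,v^2\}$ at $43$ and $\{u^2,v^2\}$ at $47$. These pairs share one point, so they give two elements of $L$ with Weil pairing $-1$. This is a contradiction.
\end{proof}

\subsection{Torsion points on the curve}

\begin{proposition}\label{prop:offcurve}
No non-zero point of $J(\Q)_\tors$ has the form $[R-\iota(R)]=[2R-K]$ with $R\in X_P(\Qbar)$.
\end{proposition}

\begin{proof}
Suppose that $[2R-K]$ is such a point. Uniqueness of the effective representative shows that $R$ is rational. Then $[R-\infty]$ is a rational torsion point, so $[2R-K]\in2J(\Q)_\tors$. By Proposition \ref{prop:exact}, this group is generated by $e=[(0,0)-\infty]$ and a point $t$ of order $3$. The class $e$ is represented by two distinct points, so $[2R-K]$ is $\pm t$ or $\pm(t+e)$.

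Reduce modulo $37$, and let $f$ be the quintic in the second row of Table \ref{tab:red}. With $Q=x^2-6x-1$ and $h=2(x^3+5x^2-4x+6)$, we have in $\F_{37}[x]$
\[
f=h^2-4Q^3,\qquad h\equiv-3x^2-4x \pmod Q,\qquad f-(3x^2+4x)^2=xQ\,(x^2+15x+9).
\]
The first identity shows that the Mumford pair $(Q,h)$ is a point of order $3$. It is the reduction of $\pm t$, since $9\nmid\#J(\F_{37})$. The other two identities show that its sum with $e$ has Mumford polynomial $x^2+15x+9$. These two quadratics have non-zero discriminants, namely $3$ and $4$. So none of the classes $\pm t,\pm(t+e)$ reduces to one represented by a double point, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take the curves $X_P$ with $P\in\Omega$. Their closure in $M_2$ is a surface by Theorem \ref{thm:dense} and Lemma \ref{lem:finite}. The three properties are Propositions \ref{prop:exact}, \ref{prop:end}, and \ref{prop:offcurve}.
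\end{proof}

\section{The threefold $A_2([2,2,2,12])$}\label{sec:threefold}

In this section we work over $\C$. We map each component of the moduli space to a smooth threefold with torsion canonical class, and use the ramification to produce pluricanonical forms.

\subsection{The Barth--Nieto quintic}
In the torus $\mathbb T=\Gm^6/\Gm$, consider the equations
\begin{equation}\label{eq:BN}
\sum_{i=1}^6w_i=0,\qquad \sum_{i=1}^6w_i^{-1}=0.
\end{equation}
They define an open subset of the irreducible quintic threefold of Barth and Nieto. These authors related it to abelian surfaces of type $(1,3)$ and showed that it has a Calabi--Yau model \cite{BN}; see also \cite{HSGS}. We need a model of its quotient by the inversion $\sigma\colon(w_i)\mapsto(w_i^{-1})$. We obtain one from a toric compactification of the kind used in \cite{HV}.

Let $V\supset\mathbb T$ be the smooth projective toric variety whose fan is given by the Weyl chambers of type $A_5$. Its orbits are indexed by the ordered partitions $(I_1,\dots,I_r)$ of $\{1,\dots,6\}$, which sort the coordinates by decreasing order of magnitude. The corresponding orbit is $\prod_m\Gm^{I_m}/\Gm$. Each ratio $w_i/w_j$ extends to a morphism $V\to\P^1$, and $\sigma$ extends to $V$, reversing ordered partitions.

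The coordinates $(w_i)$ and $(w_i^{-1})$ give two morphisms $V\to\P^5$. Let $N\subset V$ be the intersection of the pullbacks of the two hyperplanes in \eqref{eq:BN}.

\begin{lemma}\label{lem:Z}
The variety $N$ is an irreducible threefold. Its singularities are ten ordinary double points, namely the points $\epsilon=[\epsilon_1:\dots:\epsilon_6]$ with $\epsilon_i=\pm1$ and $\sum\epsilon_i=0$. If $\widetilde N$ is the blow-up of these points, then $Z=\widetilde N/\sigma$ is smooth and $2K_Z\sim0$.
\end{lemma}

\begin{proof}
On an orbit with $r\geq2$, the equations become $\sum_{i\in I_1}w_i=0$ and $\sum_{i\in I_r}w_i^{-1}=0$. They involve different factors of the orbit, and define either the empty set or a smooth irreducible subvariety of codimension two. Thus $N$ is smooth along the boundary and has no component there. In particular, it is irreducible.

In $\mathbb T$, the logarithmic differentials of the two equations are $(w_i)$ and $(-w_i^{-1})$. They are proportional only when all $w_i^2$ are equal, that is, at the points $\epsilon$. Near such a point put $w_i=\epsilon_i\exp(t_i)$. The tangent cone is
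\[
\sum\epsilon_it_i=\sum\epsilon_it_i^2=0\quad\text{in }\C^6/\C(1,\dots,1),
\]
a non-degenerate quadric in four variables.

The function $(\sum w_i)(\sum w_i^{-1})$ has a simple pole along every boundary divisor of $V$. So the two divisors defining $N$ have sum $-K_V$, and $K_N\sim0$ by adjunction. It follows that $\widetilde N$ has a $3$-form $\omega$, unique up to scaling, whose divisor is the sum of the exceptional quadrics $E_\epsilon$.

The involution $\sigma$ preserves no boundary orbit, so its fixed points on $N$ are exactly the points $\epsilon$. Near these it acts by $t\mapsto-t$. Its fixed locus on $\widetilde N$ is therefore the smooth divisor $\sum E_\epsilon$, and $Z$ is smooth. The invariant form $\omega^{\otimes2}$ has divisor twice the ramification divisor, so it descends to a nowhere vanishing section of $2K_Z$.
\end{proof}

For $j\in\{3,4,5,6\}$, define the $\sigma$-invariant function
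\[
z_j=\frac{(w_j+w_1)(w_j+w_2)}{(w_j-w_1)(w_j-w_2)}.
\]
For distinct $j,k\in\{3,4,5,6\}$, define the $\sigma$-invariant cross-ratio
\[
\lambda_{jk}=\frac{(w_j^2-w_1^2)(w_k^2-w_2^2)}{(w_j^2-w_2^2)(w_k^2-w_1^2)}.
\]

\begin{lemma}\label{lem:poles}
Along every prime divisor of $Z$ where $z_jz_k$ has a pole, $\lambda_{jk}$ has order $\pm1$.
\end{lemma}

\begin{proof}
We work on $\widetilde N$. In the coordinates $t_i$, one sees that $(w_j+w_i)/(w_j-w_i)$ has order $-\epsilon_i\epsilon_j$ along $E_\epsilon$. Hence
\[
\operatorname{ord}_{E_\epsilon}(z_jz_k)=-(\epsilon_1+\epsilon_2)(\epsilon_j+\epsilon_k)\geq0,
\]
because no four of the signs agree. On a boundary divisor of $N$, the description in the previous proof shows that a ratio of two different coordinates is $0$, $\infty$, $-1$, or non-constant. It is never identically $1$, so $z_jz_k$ has no pole there either.

Thus a polar component $B$ meets $\mathbb T$, and $\widetilde N\to Z$ is \'etale at its generic point. By symmetry we may assume that $w_j=w_1$ on $B$. It remains to show that $w_j-w_1$ vanishes simply along $B$, and that no other difference $w_l^2-w_m^2$ vanishes there.

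Impose both $w_j=w_1$ and $w_l=\pm w_m$, for a different pair $\{l,m\}$. Then \eqref{eq:BN} becomes
\[
\sum_{i=1}^4c_is_i=\sum_{i=1}^4c_is_i^{-1}=0
\]
in four homogeneous coordinates. Up to order and signs, $(c_i)$ is one of
\[
(2,2,1,1),\quad(2,0,1,1),\quad(3,1,1,1),\quad(1,1,1,1).
\]
On the plane defined by the first equation, the four lines $s_i=0$ are distinct. So the second expression has poles on this plane and is not identically zero. The common zero locus has dimension at most one and cannot contain an open subset of $B$.

In particular, the four $w_i^2$ with $i\neq1,j$ are not all equal at the generic point of $B$. The differentials of the two equations \eqref{eq:BN} and of $w_j/w_1$ are therefore independent there. Hence $w_j-w_1$ vanishes simply.
\end{proof}

\begin{lemma}\label{lem:trdeg}
The products $z_jz_k$ with $j\neq k$ generate a field of transcendence degree three over $\C$.
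\end{lemma}

\begin{proof}
This field contains every $z_j^2$. So it suffices to show that $(z_3,\dots,z_6)$ is generically finite on $N$. Normalize $w_1w_2=1$ and put $s=w_1+w_2$. Then
\[
\zeta_j:=\frac{z_j+1}{z_j-1}=\frac{w_j+w_j^{-1}}{s}.
\]
No non-trivial character of $\mathbb T$ is constant on $N$. Indeed, the constant characters form an $S_6$-stable lattice, necessarily of rank $0$ or $5$, and rank $5$ would make $N\cap\mathbb T$ finite. It follows that, at a general point, $s\neq0$ and the $\zeta_j^2$ are distinct and non-zero.

Subtracting the two equations \eqref{eq:BN} gives $\sum_{j\geq3}(w_j-w_j^{-1})=0$. Thus $s$ is a root of the polynomial
\[
\prod_{\pm}\Bigl(\sum_{j=3}^6\pm\sqrt{S^2\zeta_j^2-4}\Bigr)\in\C[S],
\]
where the product runs over all choices of signs. The radicands are pairwise coprime non-squares, so their square roots are linearly independent over $\C(S)$, and the polynomial is non-zero. The $\zeta_j$ therefore determine $s$, and then all the $w_i$, up to finitely many choices.
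\end{proof}

\subsection{Kodaira dimension}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Put $G=[2,2,2,12]$, and let $\mathcal F$ be the function field of a component of $A_2(G)$. The generic curve with its level structure has no non-trivial automorphism, since $-1$ acts non-trivially on $G$. So there is a curve $X/\mathcal F$ with $G\subset J(\mathcal F)$. Label its Weierstrass points $W_1,\dots,W_6$ so that $[W_1-W_2]$ is the non-zero element of $6G$. This class lies in $2J(\mathcal F)$.

We first construct a point of $Z(\mathcal F)$. A point of order $3$ in $G$ gives a model $y^2=h^2-Q^3$ over $\overline{\mathcal F}$, where $h$ is a binary cubic and $Q$ is the Mumford quadratic of the point \cite[\S1.3]{BNSS}. Curves for which $Q$ has a double root have the form $y^2=h(x)^2-1$ and depend on only two moduli, so here the roots are distinct. Moving them to $0$ and $\infty$ gives
\[
X\colon y^2=h(x)^2-x^3.
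\]
Smoothness forces $\deg h=3$ and $h(0)\neq0$. Put $x_i=x(W_i)$ and $w_i=h(x_i)/x_i$. Then $w_i^2=x_i$, and the $w_i$ are the six roots of $h(w^2)-w^3$. This polynomial has no terms in $w^5$ or $w$, so \eqref{eq:BN} holds.

The choices made affect $(w_i)$ only by scaling and inversion. The resulting point of $Z$ is thus Galois invariant, and lies in $Z(\mathcal F)$. It determines $X$ over $\overline{\mathcal F}$, so it is the generic point. We can therefore choose a smooth projective model $Y$ of $\mathcal F$ with a generically finite morphism $\pi\colon Y\to Z$.

Let $\mathcal R$ be the divisor of the Jacobian determinant of $\pi$. By Lemma \ref{lem:Z}, we have $2K_Y\sim2\mathcal R$. We claim that every polar component $\Gamma$ of $\pi^*(z_jz_k)$, for $j\neq k$, lies in the support of $\mathcal R$. If $\pi$ contracts $\Gamma$, this holds because $Z$ is smooth. Otherwise $\lambda_{jk}$ has odd order along $\pi(\Gamma)$, by Lemma \ref{lem:poles}. Now move $W_1,W_2$ to $0,\infty$ and write $X$ over $\mathcal F$ as in Lemma \ref{lem:four}. The cross-ratio $\pi^*\lambda_{jk}$ is a quotient of two of the $A_i$, so it is a square in $\mathcal F$. Hence $\pi$ has even ramification index along $\Gamma$, which proves the claim.

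For large even $m$, the space $H^0(Y,m\mathcal R)\simeq H^0(Y,mK_Y)$ thus contains $1$ and all the $\pi^*(z_jz_k)$. By Lemma \ref{lem:trdeg}, the $m$-canonical map has three-dimensional image. So $Y$ is of general type.

The Bombieri--Lang conjecture now bounds the dimension of the closure of $A_2(G)(\Q)$ by two, and Theorem \ref{thm:A} gives equality.
\end{proof}

\section{Open questions}\label{sec:questions}

\begin{enumerate}
\item Is there a geometrically simple genus-two Jacobian over $\Q$ with more than $96$ rational torsion points? The group $[2,2,4,8]$, which occurs for split Jacobians \cite{HLP2000}, is a natural candidate.
\item Does $\K^\circ$ have a non-constant point over $\Q(t)$?
\item Does $A_2([2,2,2,12])$ contain surfaces with dense rational points other than those coming from $\K$?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BNSS}
J. S. Balakrishnan, F. Najman, A. Shnidman, and A. V. Sutherland, Rational torsion on simple genus two Jacobians, arXiv:2608.28543 (2026).

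\bibitem{BN}
W. Barth and I. Nieto, Abelian surfaces of type $(1,3)$ and quartic surfaces with 16 skew lines, \emph{J. Algebraic Geom.} \textbf{3} (1994), 173--222.

\bibitem{Borisov}
L. A. Borisov, A finiteness theorem for subgroups of $\mathrm{Sp}(4,\mathbf Z)$, \emph{J. Math. Sci. (New York)} \textbf{94} (1999), 1073--1099.

\bibitem{BD}
N. Bruin and K. Doerksen, The arithmetic of genus two curves with $(4,4)$-split Jacobians, \emph{Canad. J. Math.} \textbf{63} (2011), 992--1024.

\bibitem{CF}
J. W. S. Cassels and E. V. Flynn, \emph{Prolegomena to a Middlebrow Arithmetic of Curves of Genus 2}, London Math. Soc. Lecture Note Ser. \textbf{230}, Cambridge University Press, 1996.

\bibitem{Choudhry}
A. Choudhry, Equal sums of like powers with minimum number of terms, \emph{Integers} \textbf{16} (2016), Paper No. A77.

\bibitem{Elkies2024}
N. D. Elkies, Families of genus-2 curves with 5-torsion, in \emph{LuCaNT: LMFDB, Computation, and Number Theory}, Contemp. Math. \textbf{796}, American Mathematical Society, 2024, 165--185.

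\bibitem{FK}
G. Frey and E. Kani, Curves of genus 2 covering elliptic curves and an arithmetical application, in \emph{Arithmetic Algebraic Geometry (Texel, 1989)}, Progr. Math. \textbf{89}, Birkh\"auser, 1991, 153--176.

\bibitem{SGA7}
A. Grothendieck, Mod\`eles de N\'eron et monodromie, Expos\'e IX in \emph{SGA 7 I}, Lecture Notes in Math. \textbf{288}, Springer, 1972.

\bibitem{HLP2000}
E. W. Howe, F. Lepr\'evost, and B. Poonen, Large torsion subgroups of split Jacobians of curves of genus two or three, \emph{Forum Math.} \textbf{12} (2000), 315--364.

\bibitem{Hulek}
K. Hulek, Igusa's modular form and the classification of Siegel modular threefolds, arXiv:math/9911236 (1999).

\bibitem{HSGS}
K. Hulek, J. Spandaw, B. van Geemen, and D. van Straten, The modularity of the Barth--Nieto quintic and its relatives, \emph{Adv. Geom.} \textbf{1} (2001), 263--289.

\bibitem{HV}
K. Hulek and H. Verrill, On modularity of rigid and nonrigid Calabi--Yau varieties associated to the root lattice $A_4$, \emph{Nagoya Math. J.} \textbf{179} (2005), 103--146.

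\bibitem{LMvL}
A. Logan, D. McKinnon, and R. van Luijk, Density of rational points on diagonal quartic surfaces, \emph{Algebra Number Theory} \textbf{4} (2010), 1--20.

\bibitem{Mazur1977}
B. Mazur, Modular curves and the Eisenstein ideal, \emph{Publ. Math. IH\'ES} \textbf{47} (1977), 33--186.

\bibitem{Zarhin}
Y. G. Zarhin, Division by 2 on odd degree hyperelliptic curves and their Jacobians, \emph{Izv. Math.} \textbf{83} (2019), 501--520.

\end{thebibliography}
\end{document}
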